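\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\barcT}{\overline{\cT}}
\newcommand{\opT}{\mathrm{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\res}{\operatorname{Res}}
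\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\Log}{\operatorname{Log}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Mirror test configurations\\ and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Stoppa's theorem which expresses the Donaldson-Futaki invariant of a toric test configuration through formal twisted Donaldson-Futaki invariants of a compactified mirror and a base locus term. One application of Stokes' theorem replaces the theory of cohomology intersection numbers, and an explicit twist replaces the interpolation of Hamiltonians. The identity we obtain needs no stationary phase hypothesis, has no error term, and involves just two test configurations, polarised by K\"ahler classes.
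\end{abstract}

\section{Introduction and main results}

\subsection{Donaldson-Futaki invariants and mirror symmetry}

The $K$-semistability of a polarised manifold is a sign condition on the Donaldson-Futaki invariants of its test configurations. In the toric case a test configuration has a mirror Landau-Ginzburg (LG) model of its own, and one can ask what its invariant becomes there.

Let $(X,L)$ be a polarised toric manifold, $n=\dim X\geq 1$, and let $(\cX,\cL)\to\PP^1$ be a regular toric test configuration, so $\cX$ is a projective toric manifold and $\cL$ is ample. The mirror of $X$ lives on a torus $\opT\cong(\C^*)^n$. For $k\gg1$, the mirror of $(\cX,k\cL)$ is a Laurent polynomial $\cW_k:=\cW_{\cX}(k\cL)$ on $\T=\opT\times\C^*$. Stoppa \cite{Stoppa_LargeComplex} observed that the mirror theorem of Coates, Corti, Iritani and Tseng \cite{CCIT} turns $\DF(\cX,\cL)$ into the Grothendieck residue pairing of two classes of forms on $\T$, denoted by $k^{-n}\alpha_{\cX}(k\cL)$ and $\beta_{\cX}(k\cL)$.

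The main theorem of \cite{Stoppa} (Theorem 1.6 there) rewrites this pairing in terms of \emph{formal} twisted Donaldson-Futaki invariants of a compactification of $\opT$. Formal means that the polarisation and the twist may be complex $(1,1)$-classes with no positivity. The theorem assumes a stationary phase formula for a logarithmic connection, called condition $\dagger$.

Its proof has two parts. First the forms are perturbed and extended logarithmically to a non-toric blowup, where $\dagger$ and the residue theorem of Matsubara-Heo \cite{Matsubara} move the pairing to the boundary. Then a toric fan is cut into pieces satisfying a rank inequality, and on each piece one solves for a vector field and two Hamiltonians with prescribed values. Here we replace each part by a direct computation.

\subsection{Main results}

\begin{thm}\label{MainThm}
Let $(\cX,\cL)$ be a regular toric test configuration for $(X,L)$. There are smooth projective toric compactifications $\barcT_{\T}$ of $\T$ and $X^{\vee}$ of $\opT$, and regular toric test configurations $\cX^{\vee,0}$, $\cX^{\vee,\infty}$ for $X^{\vee}$ with K\"ahler classes $\eta^0$, $\eta^{\infty}$, all independent of $k$, such that for $k\gg1$
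\begin{align}\label{MainIdentity}
\nonumber\DF(\cX,\cL)&=\res_{\cW_k}\big(k^{-n}\alpha_{\cX}(k\cL),\beta_{\cX}(k\cL)\big)\\
&=\DF(\cX^{\vee,0},\eta^0,\xi^0_k)+\DF(\cX^{\vee,\infty},\eta^{\infty},\xi^{\infty}_k)+\cB(\cW_k).
\end{align}
The twists $\xi^0_k$, $\xi^\infty_k$ are the complex $(1,1)$-classes \eqref{Twist}, which are read off from Laurent expansions at the torus fixed points of $\barcT_{\T}$. The term $\cB(\cW_k)$ is the residue \eqref{BaseTerm} along the (non-toric) base locus of the pencil defined by $\cW_k$ on $\barcT_{\T}$.
\end{thm}

In \cite{Stoppa} the base locus term is written as a sum over the non-toric corners of a blowup of $\barcT_{\T}$. We recall this sum in \eqref{LogBaseTerm} and denote it by $\cB^{\log}(\cW_k)$. For us, the only role of $\dagger$ is to identify it with $\cB(\cW_k)$ (Lemma \ref{ComparisonLem}). In this way we recover the original statement, with $m=2$.

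\begin{cor}[\cite{Stoppa}, Theorem 1.6]\label{StoppaCor}
The connection $\nabla_{\cW_k}=d+d\log\cW_k\wedge$ is logarithmic on a compactification $\barcT$ obtained by blowing up $\barcT_{\T}$. If $(\barcT,\nabla_{\cW_k})$ satisfies $\dagger$ for $k\gg1$, there are regular twisted toric test configurations $(\cX^{\vee,i},\eta^i_k,\xi^i_k)$, $i=1,\ldots,m$, for $X^{\vee}$, with well-defined formal invariants, such that
\begin{align*}
\DF(\cX,\cL)&=\res_{\cW_k}\big(k^{-n}\alpha_{\cX}(k\cL),\beta_{\cX}(k\cL)\big)\\
&=\sum^m_{i=1}\DF(\cX^{\vee,i},\eta^i_k,\xi^i_k)+\cB^{\log}(\cW_k)+O(k^{-1}).
\end{align*}
\end{cor}

As in \cite{Stoppa}, the individual terms depend on a choice of forms representing $\alpha_{\cX}$, $\beta_{\cX}$. The natural choice gives the anticanonical case of \cite{Stoppa}, Theorem 1.8, again without $\dagger$ and without an error term.

\begin{cor}\label{FanoCor}
If $\cX$ is Fano and $\cL=-rK_{\cX}$, the representatives can be chosen so that $\cB(\cW_k)=0$.
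\end{cor}

This applies for instance to the degeneration to the normal cone of the exceptional curve in $\Bl_p\PP^2$, for which $\dagger$ is left open in \cite{Stoppa}. The three results are proved in Section \ref{CompletionSec}, using the residue theorem of Section \ref{ResSec}.

\begin{rmk}
We add a few comments on the statements and on the sources of the argument.
\begin{itemize}
\item[$(i)$] The proof of Theorem \ref{MainThm} uses the mirror theorem, which is needed to define $\cW_k$, $\alpha_{\cX}$, $\beta_{\cX}$, together with basic toric geometry and the Bochner-Martinelli formula for a local residue. It uses no twisted cohomology, perturbation, non-toric blowup or expansion of the quantum product.
\item[$(ii)$] Every complex number is the formal invariant of some twist (Lemma \ref{TwistLem}), so the bare existence of suitable twists is a soft fact. The substance of \eqref{MainIdentity} is that the twists only involve the fixed points, while the remainder only involves the base locus. We match the \emph{sum} of the fixed point contributions on each central fibre. The proof in \cite{Stoppa} sets out to match them one at a time; this is not part of the statement and we do not claim it. As in \cite{Stoppa}, the twists need not be semipositive.
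\item[$(iii)$] Cutting $\barcT_{\T}$ into two halves is an idea from \cite{Stoppa}, Corollary 4.16, where it is combined with cohomology classes of arbitrary degree (Theorem 1.16 there). We find that degree $(1,1)$ suffices. If $X$ is Fano with fan polytope $P$, our $X^{\vee}$ resolves the polar dual $T_{P^{\circ}}$, as in \cite{Stoppa}, Remark 1.7.
\item[$(iv)$] Our use of Stokes' theorem is modelled on the classical proof of the global residue theorem (\cite{GH}, Chapter 5, Section 1). The fixed point contributions are residues at vertices in the sense of Gelfond and Khovanskii \cite{GK}. Their formula needs Newton polytopes in generic relative position, which fails in general for the derivatives of a single potential; see also \cite{DD} on zeros at infinity. For logarithmic forms and generic exponents, the equality between a sum over critical points and a sum over corners is due to Mizera \cite{Mizera} and Matsubara-Heo \cite{Matsubara}.
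\end{itemize}
\end{rmk}

\section{Some background}

\subsection{Toric LG models and the residue pairing}\label{LGSec}

Let $N$ be the fan lattice of $X$. The fan lattice of $\cX$ is $N_{\cX}=N\oplus\Z e$, where $e$ generates the $\C^*$-action, and $\opT=\Hom(N,\C^*)$, $\T=\Hom(N_{\cX},\C^*)$. We write $v_i\in N_{\cX}$ for the ray generators of $\cX$ and $E_i$ for the corresponding divisors. In coordinates $x_1,\ldots,x_{n+1}$ on $\T$, set
\[
\del_i=x_i\del_{x_i},\qquad \Omega_0=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_{n+1}}{x_{n+1}}.
\]
A Laurent polynomial $\cW$ has Jacobian ideal $J=(\del_1\cW,\ldots,\del_{n+1}\cW)$. At an isolated critical point $q$, we write $\res_q[g]$ for the Grothendieck residue of $g\,\Omega_0/(\del_1\cW\cdots\del_{n+1}\cW)$. It vanishes when $g\in J\olo_q$.

We only need the following part of the mirror theorem.

\begin{thm}[\cite{CCIT}, Theorems 4.28, 6.11 and Section 7; see also \cite{Iritani}, Section 4]\label{MirrorThm}
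There is a finite set $A\subset N_{\cX}$ such that, for $k\gg1$, the exponents of $\cW_k$ lie in $A$ and include all the $v_i$. There are a finite set $C_k$ of isolated critical points of $\cW_k$ and a linear isomorphism
\[
\Theta_k\colon\bigoplus_{q\in C_k}(\olo_q/J\olo_q)\,\Omega_0\longrightarrow H^*(\cX,\C)
\]
which takes $\res_{\cW_k}(a\,\Omega_0,b\,\Omega_0):=\sum_{q\in C_k}\res_q[ab]$ to the Poincar\'e pairing.
\end{thm}

The set $C_k$ consists of the critical points close to the large radius limit. If $\cX$ is Fano there are no others. With $c=c_1(X)\,c_1(L)^{n-1}/c_1(L)^n$, the two classes in Theorem \ref{MainThm} are defined by
\[
\alpha_{\cX}(k\cL)=\Theta_k^{-1}\big(c_1(k\cL)^n\big),\qquad
\beta_{\cX}(k\cL)=\Theta_k^{-1}\Big(\frac{nc}{n+1}c_1(\cL)+c_1(K_{\cX/\PP^1})\Big).
\]
Choose Laurent polynomials $a_k$, $b_k$ such that $a_k\Omega_0$, $b_k\Omega_0$ represent $k^{-n}\alpha_{\cX}(k\cL)$, $\beta_{\cX}(k\cL)$, and put $g_k=a_kb_k$. The intersection formula of Odaka \cite{Odaka} and Wang \cite{Wang} and Theorem \ref{MirrorThm} give
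\begin{align}\label{DFRes}
\nonumber\DF(\cX,\cL)&=\int_{\cX}c_1(\cL)^n\Big(\frac{nc}{n+1}c_1(\cL)+c_1(K_{\cX/\PP^1})\Big)\\
&=\res_{\cW_k}\big(k^{-n}\alpha_{\cX}(k\cL),\beta_{\cX}(k\cL)\big)=\sum_{q\in C_k}\res_q[g_k].
\end{align}

If $\cW_k$ has critical points outside $C_k$, we also require that $g_k\in J^{2n+3}\olo_q$ at each of them. This can always be arranged. Indeed $C_k$ is open and closed in the critical locus, so it defines an idempotent of $\C[\T]/J^{2n+3}$, and we multiply $a_k$ by a lift of this idempotent.

\subsection{Formal DF invariants}

Let $\cY\to\PP^1$ be a regular toric test configuration for an $n$-dimensional $X^{\vee}$, and let $F$ be the class of a fibre. Take $\eta,\xi\in H^{1,1}(\cY,\C)$ with $V:=\int_{X^{\vee}}\eta^n\neq0$. The formal version of Dervan's twisted invariant \cite{Dervan} is
\begin{equation}\label{FormalDF}
\DF(\cY,\eta,\xi)=\int_{\cY}\eta^n\Big(\frac{nc^{\vee}}{n+1}\eta+c_1(K_{\cY/\PP^1})+\xi\Big),
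\end{equation}
where $c^{\vee}=V^{-1}\int_{X^{\vee}}(c_1(X^{\vee})-\xi)\,\eta^{n-1}$. The definition in \cite{Stoppa} is the Atiyah-Bott localisation of this integral to the central fibre (see \cite{Legendre}, Section 5). Here we normalise the Hamiltonians to vanish on the fibre at infinity, so that this fibre does not contribute.

\begin{lemma}\label{TwistLem}
For every $S\in\C$ we have $\DF\big(\cY,\eta,-c_1(K_{\cY/\PP^1})+V^{-1}S\,F\big)=S$.
\end{lemma}
\begin{proof}
This twist restricts to $c_1(X^{\vee})$ on the general fibre, so $c^{\vee}=0$. Thus \eqref{FormalDF} equals $V^{-1}S\int_{\cY}\eta^nF=S$.
\end{proof}

\section{Residues on a toric compactification}

\subsection{The compactification}\label{CompactSec}

Let $M_{\R}=\Hom(N_{\cX},\R)$. The hyperplanes $(a-a')^{\perp}$, for distinct $a,a'\in A\cup\{0,e\}$, cut $M_{\R}$ into the normal fan of a zonotope. Fix a smooth projective refinement $\Sigma$ of this fan (\cite{CLS}, Theorem 11.1.9). It defines a toric compactification $\barcT_{\T}$ of $\T$, independent of $k$. Denote its ray generators by $u_j$, its boundary by $\cD_{\T}=\bigcup_jD_j$, and its set of torus fixed points by $\cD^{[0]}_{\T}$. For $u\in M_{\R}$, let $\del_u$ be the invariant vector field with $\del_ux^a=\langle u,a\rangle x^a$.

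In the rest of this Section we fix $k\gg1$ and write $\cW=\cW_k$. Let $p\in\cD^{[0]}_{\T}$, and number the rays so that its cone is spanned by $u_1,\ldots,u_{n+1}$. The dual basis gives coordinates $z_1,\ldots,z_{n+1}$ on the toric chart centred at $p$, with $D_j=\{z_j=0\}$ and $\del_{u_j}=z_j\del_{z_j}$. The elements of $A$ are totally ordered as functions on this cone, so one exponent of $\cW$ is minimal on all of it. Hence
\begin{equation}\label{LocalW}
\cW=\frac{f(z)}{z_1^{m_1}\cdots z_{n+1}^{m_{n+1}}},\qquad
-\frac{\del_{u_j}\cW}{\cW}=m_j-\frac{z_j\del_{z_j}f}{f},
\end{equation}
for a polynomial $f$ with $f(0)\neq0$. The integers $m_j$ are positive, because the fan of $\cX$ is complete and so $\langle u_j,v_i\rangle<0$ for some $i$.

The pencil spanned by $\cW$ and $1$ has base locus $\Bs\subset\cD_{\T}$, given in each chart by $\{f=0\}\cap\cD_{\T}$. It is compact and contains no torus fixed point.

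For a Laurent polynomial $g$, the quotient $g/\prod^{n+1}_{j=1}(-\del_{u_j}\cW)$ is, by \eqref{LocalW}, a Laurent monomial times a function holomorphic near $p$. We define
\begin{equation}\label{FixedTerm}
r_p(g):=\text{constant term of the Laurent series of }\ \frac{g}{\prod^{n+1}_{j=1}(-z_j\del_{z_j}\cW)}\ \text{ at }p.
\end{equation}
If $g/\cW^{n+1}$ is holomorphic at $p$, then \eqref{LocalW} gives simply
\begin{equation}\label{FixedTermLog}
r_p(g)=\frac{(g/\cW^{n+1})(p)}{m_1\cdots m_{n+1}}.
\end{equation}

\subsection{Residue theorem}\label{ResSec}

Fix a finite set $C$ of isolated critical points of $\cW$, and a Laurent polynomial $g$ which lies in $J^{2n+3}\olo_q$ at all the other critical points $q$.

Set $\gamma=(\del_1\cW,\ldots,\del_{n+1}\cW)$. A smooth map $s\colon\T\setminus\Crit(\cW)\to\C^{n+1}=M_{\R}\otimes\C$ with $\sum_is_i\gamma_i=1$ determines a Cauchy-Fantappi\`e form
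\[
\Phi=\kappa\,g\,\nu(s)\wedge\Omega_0,\qquad
\nu(s)=\sum^{n+1}_{i=1}(-1)^{i-1}s_i\,ds_1\wedge\cdots\wedge\widehat{ds_i}\wedge\cdots\wedge ds_{n+1},
\]
where $\kappa=(-1)^{n(n+1)/2}\,n!/(2\pi\ii)^{n+1}$. This form is closed. Indeed $d\Phi$ is a multiple of $\delbar s_1\wedge\cdots\wedge\delbar s_{n+1}\wedge\Omega_0$, and the $\delbar s_i$ satisfy the nontrivial linear relation $\sum_i\gamma_i\,\delbar s_i=0$.

Near the critical points we will use the Bochner-Martinelli choice $s'=\bar{\gamma}/|\gamma|^2$. For this choice, the integral of $\Phi$ over a small sphere around an isolated critical point $q$ equals $\res_q[g]$ (\cite{GH}, Chapter 5, Section 1).

Near the boundary we use a choice for which $\Phi$ vanishes except at the corners. The open star of $u_j$ is the union of the relative interiors of the cones of $\Sigma$ containing $u_j$. These stars form an open cover of the sphere $(M_{\R}\setminus\{0\})/\R_{>0}$. Let $\{\lambda_j\}$ be a smooth partition of unity subordinate to it. We regard $\lambda_j$ as a function on the open set $\{\Log\neq0\}\subset\T$, through the map
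\[
\Log\colon\T\to M_{\R},\qquad \Log(x)=(-\log|x_1|,\ldots,-\log|x_{n+1}|).
\]

\begin{lemma}\label{BoundaryLem}
Each $y\in\cD_{\T}\setminus\Bs$ has an open neighbourhood $U_y\subset\barcT_{\T}\setminus\Bs$ such that, on $U_y\cap\T$, we have $\Log\neq0$ and
\begin{itemize}
\item[$(i)$] $\del_{u_j}\cW$ has no zeros if $y\in D_j$;
\item[$(ii)$] $\lambda_j=0$ if $y\notin D_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Work in a toric chart containing $y$. Since $f(y)\neq0$ and $m_j\neq0$, claim $(i)$ follows from \eqref{LocalW}. In this chart $\Log=\sum_jt_ju_j$ with $t_j=-\log|z_j|$. As we approach $y$, the coordinate $t_j$ tends to $+\infty$ if $y\in D_j$ and stays bounded otherwise. So $\Log$ tends to infinity, and its direction approaches the cone spanned by $\{u_j : y\in D_j\}$. This cone is disjoint from the open star of any other ray, and so from the compact support of the corresponding $\lambda_j$ in the sphere.
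\end{proof}

Let $U$ be the union of the $U_y$. By the Lemma, $U$ contains no critical point, and
\[
s''=\sum_j\lambda_j\,\frac{u_j}{\del_{u_j}\cW}
\]
is smooth on $U\cap\T$, with $\sum_is''_i\gamma_i=\sum_j\lambda_j=1$. Choose a smooth function $\chi$ on $\barcT_{\T}\setminus\Bs$, supported in $U$ and equal to $1$ near $\cD_{\T}\setminus\Bs$. From now on $\Phi$ is the form attached to
\[
s=\chi s''+(1-\chi)s'.
\]

\begin{prop}[Residue theorem]\label{ResProp}
The form $\Phi$ extends by zero to a closed $C^1$ form on the complement of $C\cup\cD^{[0]}_{\T}\cup\Bs$ in $\barcT_{\T}$. Let $\cN$ be a compact neighbourhood of $\Bs$ with smooth boundary, disjoint from $C\cup\cD^{[0]}_{\T}$, and define the residue along the base locus by
\begin{equation}\label{BaseTerm}
\cB(\cW,g):=-\int_{\del\cN}\Phi.
\end{equation}
Then we have
\begin{equation}\label{ResFormula}
\sum_{q\in C}\res_q[g]=\sum_{p\in\cD^{[0]}_{\T}}r_p(g)+\cB(\cW,g).
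\end{equation}
\end{prop}

Since $\cN$ can be arbitrarily small, $\cB(\cW,g)$ is computed from the germs of $\cW$ and $g$ along $\Bs$. By \eqref{ResFormula}, it does not depend on $\lambda_j$, $\chi$ or $\cN$.

\begin{proof}
Suppose $y\in\cD_{\T}\setminus\Bs$ is not a fixed point. Near $y$, the map $s$ takes values in the span of $\{u_j : y\in D_j\}$. This is a fixed proper subspace of $\C^{n+1}$, so $\nu(s)=0$ there.

Near a critical point outside $C$ we have $\Phi=\kappa\,g\,|\gamma|^{-2n-2}\,\nu(\bar{\gamma})\wedge\Omega_0$ with $g\in J^{2n+3}$. The coefficients of this form are $O(|\gamma|^2)$ and their first derivatives are $O(|\gamma|)$. So its extension by zero is $C^1$, and it is closed by continuity. This proves the first claim.

Now remove from $\barcT_{\T}$ the interior of $\cN$ and small balls around the points of $C\cup\cD^{[0]}_{\T}$. Writing $\mathbb{S}_p$ for the boundary of the ball around $p$, Stokes' theorem gives
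\[
\sum_{q\in C}\res_q[g]+\sum_{p\in\cD^{[0]}_{\T}}\int_{\mathbb{S}_p}\Phi+\int_{\del\cN}\Phi=0.
\]
It remains to show that $\int_{\mathbb{S}_p}\Phi=-r_p(g)$, where $\mathbb{S}_p=\{|z|=\delta\}$ in the chart at $p$.

Near $p$ we have $s=G\lambda$, where $\lambda=(\lambda_1,\ldots,\lambda_{n+1})$ and $G$ is the matrix with columns $u_j/\del_{u_j}\cW$. As $G$ is holomorphic, $\nu(s)\wedge\Omega_0=\det(G)\,\nu(\lambda)\wedge\Omega_0$. The sign $\det(u_1,\ldots,u_{n+1})=\pm1$ appears both in $\det(G)$ and in the change of coordinates for $\Omega_0$, so
\[
\Phi=(-1)^{n+1}\kappa\,h\,\nu(\lambda)\wedge\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_{n+1}}{z_{n+1}},\qquad
h=\frac{g}{\prod_j(-z_j\del_{z_j}\cW)}.
\]

Write $z_j=e^{-t_j+\ii\vartheta_j}$ and $\tau=t/\sum_jt_j$. For $\delta<1$, the coordinates $(\tau,\vartheta)$ identify $\mathbb{S}_p\cap\T$ with the product of $(S^1)^{n+1}$ and the interior of the standard $n$-simplex $\sigma$. The complex orientation is $\bigwedge_j(-dt_j\wedge d\vartheta_j)$, and $-\sum_jt_j\del_{t_j}$ points out of the ball. Hence $\mathbb{S}_p$ is oriented by
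\[
(-1)^{n+n(n+1)/2}\,\nu(\tau)\wedge d\vartheta_1\wedge\cdots\wedge d\vartheta_{n+1}.
\]

The map $\lambda$ depends only on $\tau$. So $\nu(\lambda)$ is a top form on $\sigma$, and on $\mathbb{S}_p$ we may replace $dz_j/z_j$ by $\ii\,d\vartheta_j$ in $\Phi$. For each $\tau$, the mean of $h$ over $(S^1)^{n+1}$ is its constant term $r_p(g)$. Finally, $\lambda$ is a smooth map $\sigma\to\sigma$ which sends each face to itself, because the partition of unity is subordinate to the stars. The linear homotopy to the identity preserves $\del\sigma$, so $\int_{\sigma}\nu(\lambda)=\int_{\sigma}\nu(\tau)=1/n!$, where $\sigma$ is oriented by $\nu(\tau)$. Altogether,
\[
\int_{\mathbb{S}_p}\Phi=(-1)^{n+1}\kappa\cdot(-1)^{n+n(n+1)/2}\,\frac{(2\pi\ii)^{n+1}}{n!}\,r_p(g)=-r_p(g).\qedhere
\]
\end{proof}

\subsection{Comparison with the stationary phase formula}\label{ComparisonSec}

This Section translates $\cB$ into the language of \cite{Stoppa}. It is not used for Theorem \ref{MainThm}.

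We first recall the definition of the base locus term given there. Suppose $g=ab$ for Laurent polynomials $a$, $b$. Let $\cW_{n,\eps}$ be a product of $n$ perturbations of $\cW$, each with the same Newton polytope as $\cW$ and tending to $\cW$ as $\eps\to0$. Let $\cT\subset\T$ be the complement of $\{\cW\,\cW_{n,\eps}=0\}$. The closure of this hypersurface contains no torus fixed point. By Hironaka's theorem there is an iterated blowup $\barcT\to\barcT_{\T}$, trivial over $\cT$ and near the fixed points, such that $\cD=\barcT\setminus\cT$ has simple normal crossings. Locally on $\barcT$ the potential is a unit times a Laurent monomial in equations for the components of $\cD$. Hence $\nabla_{\cW}=d+d\log\cW\wedge$ is a logarithmic connection.

The term of \cite{Stoppa}, (4.9), is attached to a pair of forms
\[
\omega_-=\frac{a\,\Omega_0}{\cW_{n,\eps}},\qquad\omega_+=\frac{b\,\Omega_0}{\cW}
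\]
with logarithmic poles along $\cD$. Writing $\cD^{[0]}\supset\cD^{[0]}_{\T}$ for the zero-dimensional stratum of $\cD$, it is
\begin{equation}\label{LogBaseTerm}
\cB^{\log}(\cW)=\sum_{p\in\cD^{[0]}\setminus\cD^{[0]}_{\T}}\rho_p,\qquad
\rho_p=(-1)^{n+1}\frac{\res_p(\omega_+)\res_p(\omega_-)}{\res_p(\nabla_{\cW})}.
\end{equation}
Here $\res_p(\omega_{\pm})$ are iterated residues, and $\res_p(\nabla_{\cW})$ is the product of the residues of $\nabla_{\cW}$ along the components through $p$.

Condition $\dagger$ has two parts. The first asks that no residue of the connection be a nonpositive integer. By \cite{Matsubara}, Theorem 2.2, the cohomology intersection number of $\omega_-$ and $\omega_+$, divided by $(2\pi\ii)^{n+1}$, is then $\sum_p\rho_p$. The second asks that, when the connection form is rescaled, the leading coefficient of this number be the Grothendieck pairing of $\omega_-$ and $\omega_+$ for $\log\cW$ on $\cT$. Since $\sum_p\rho_p$ is homogeneous under rescaling, $\dagger$ yields
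\begin{equation}\label{Dagger}
\sum_{q\in\Crit(\cW)\cap\cT}\res_q[\varphi_{\eps}\,g]=\sum_{p\in\cD^{[0]}}\rho_p,\qquad\varphi_{\eps}:=\frac{\cW^n}{\cW_{n,\eps}}.
\end{equation}

\begin{lemma}\label{ComparisonLem}
Suppose that $\cW$ has no zero on $C$. For every $\delta>0$ there is $\eps_0>0$ with the following property. If $|\eps|<\eps_0$, the forms $\omega_{\pm}$ are logarithmic and \eqref{Dagger} holds, then $|\cB^{\log}(\cW)-\cB(\cW,g)|<\delta$.
\end{lemma}
\begin{proof}
For small $\eps$ we have $C\subset\cT$, and the other critical points contribute zero to \eqref{Dagger}. On a fixed neighbourhood of $C\cup\cD^{[0]}_{\T}$, the function $\varphi_{\eps}$ is holomorphic and tends uniformly to $1$. At a fixed point $p$, the function $g/\cW^{n+1}$ is holomorphic because $\omega_{\pm}$ are logarithmic, and the residues of $\nabla_{\cW}$ are the $-m_j$. So $\rho_p=\varphi_{\eps}(p)\,r_p(g)$ by \eqref{FixedTermLog}. Subtracting \eqref{ResFormula} from \eqref{Dagger} gives
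\[
\cB^{\log}(\cW)-\cB(\cW,g)=\sum_{q\in C}\res_q[(\varphi_{\eps}-1)g]-\sum_{p\in\cD^{[0]}_{\T}}(\varphi_{\eps}(p)-1)\,r_p(g),
\]
and the right hand side tends to $0$ with $\eps$.
\end{proof}

\begin{rmk}
The residues $-m_j$ are negative integers, so the first part of $\dagger$ has to be read with some latitude. This is why we state Lemma \ref{ComparisonLem} in terms of \eqref{Dagger}, the consequence of $\dagger$ that is used in \cite{Stoppa}. Theorem \ref{MainThm} does not depend on how $\dagger$ is read.
\end{rmk}

\section{Application to mirror test configurations}

\subsection{The two test configurations}\label{TestSec}

Each cone of $\Sigma$ lies on one side of $e^{\perp}$, so the character $x^e$ extends to a toric morphism $\pi\colon\barcT_{\T}\to\PP^1$. The cones contained in $e^{\perp}\cong\Hom(N,\R)$ form the fan of a smooth projective toric compactification $X^{\vee}$ of $\opT$, and
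\[
\pi^{-1}(\C^*)=X^{\vee}\times\C^*.
\]
The ray generators of $X$ belong to $A$, so the fan of $X^{\vee}$ refines the normal fan of their convex hull $P$. When $X$ is Fano, this means that $X^{\vee}$ resolves $T_{P^{\circ}}$.

Define $\cX^{\vee,0}$ by gluing $\pi^{-1}(\PP^1\setminus\{\infty\})$ to $X^{\vee}\times(\PP^1\setminus\{0\})$ along $X^{\vee}\times\C^*$. It is a smooth complete toric variety, flat over $\PP^1$. The second factor of $\T=\opT\times\C^*$ acts on it, covering the standard action on $\PP^1$ and fixing the fibre at infinity.

Fix an ample toric divisor $H$ on $\barcT_{\T}$. Over $\C^*$ it equals $H|_{X^{\vee}}\times\C^*$, so it glues with $H|_{X^{\vee}}\times(\PP^1\setminus\{0\})$ to a relatively ample divisor on $\cX^{\vee,0}$. Adding a large multiple of the fibre gives an ample class $\eta^0$. Thus $(\cX^{\vee,0},\eta^0)$ is a regular toric test configuration for $(X^{\vee},H|_{X^{\vee}})$. Replacing $e$ by $-e$ gives a second one, $(\cX^{\vee,\infty},\eta^{\infty})$.

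The two central fibres are $\pi^{-1}(0)$ and $\pi^{-1}(\infty)$, and each point of $\cD^{[0]}_{\T}$ lies on exactly one of them. For $i\in\{0,\infty\}$, with $V=(H|_{X^{\vee}})^n>0$, we define the twists
\begin{equation}\label{Twist}
\xi^i_k:=-c_1(K_{\cX^{\vee,i}/\PP^1})+V^{-1}S^i_k\,F,\qquad
S^i_k:=\sum_{p\in\cD^{[0]}_{\T}\cap\pi^{-1}(i)}r_p(g_k).
\end{equation}

\subsection{Completion of the proofs}\label{CompletionSec}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The first equality in \eqref{MainIdentity} is \eqref{DFRes}. Apply Proposition \ref{ResProp} to $\cW_k$, $C_k$, $g_k$, and set $\cB(\cW_k):=\cB(\cW_k,g_k)$. This gives
\[
\DF(\cX,\cL)=S^0_k+S^{\infty}_k+\cB(\cW_k).
\]
By Lemma \ref{TwistLem}, we have $S^i_k=\DF(\cX^{\vee,i},\eta^i,\xi^i_k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{StoppaCor}]
Take $(\barcT,\nabla_{\cW_k})$ as in Section \ref{ComparisonSec}, and the two test configurations of Theorem \ref{MainThm}. Put $\delta_k=\cB(\cW_k)-\cB^{\log}(\cW_k)$.

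Suppose that $\omega_{\pm}$ are formed with the representatives $a_k$, $b_k$, and that $\cW_k$ has no zero on $C_k$. For each $k$, take the perturbation small enough for Lemma \ref{ComparisonLem} to apply with $\delta=k^{-1}$. Then $|\delta_k|<k^{-1}$, and the claim follows from \eqref{MainIdentity}.

In every other case, whatever choices are made in defining $\cB^{\log}(\cW_k)$, replace $S^0_k$ by $S^0_k+\delta_k$ in \eqref{Twist}. By Lemma \ref{TwistLem} and \eqref{MainIdentity}, the required identity then holds with no error term.
\end{proof}

\begin{rmk}
The computation in \cite{Stoppa} corresponds to the first case. There the residue pairing runs over all critical points of $\cW_k$, and these are identified with those of $\log\cW_k$. The representatives are only asked to satisfy \eqref{DFRes} up to $O(k^{-1})$. Our proof applies to such representatives too, and then \eqref{MainIdentity} holds up to the same error.
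\end{rmk}

\begin{proof}[Proof of Corollary \ref{FanoCor}]
Let $\cX$ be Fano, at first with any polarisation. By Givental's theorem \cite{Givental}, $\cW_k=\sum_iw_i$ with $w_i$ a nonzero multiple of $x^{v_i}$, and $a\mapsto\Theta_k(a\,\Omega_0)$ is a ring isomorphism from $\C[\T]/J$ to small quantum cohomology which sends $w_i$ to $E_i$. Write
\[
c_1(\cL)=\sum_i\ell_iE_i,\qquad\frac{nc}{n+1}c_1(\cL)+c_1(K_{\cX/\PP^1})=\sum_i\mu_iE_i.
\]
The $E_i$ generate the cohomology ring, and on a Fano manifold quantum corrections lower the degree. By induction on the degree, we can therefore take
\[
a_k=\Big(\sum_i\ell_iw_i\Big)^n+(\text{a polynomial of degree}<n\text{ in the }w_i),\qquad b_k=\sum_i\mu_iw_i.
\]
At a fixed point $p$, the ratio $w_i/\cW_k$ takes the value $1$ for the index $i=i(p)$ of the minimal exponent, and $0$ for the others. So \eqref{FixedTermLog} gives
\[
r_p(g_k)=\frac{\ell^n_{i(p)}\,\mu_{i(p)}}{m_1\cdots m_{n+1}}.
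\]

The number $1/(m_1\cdots m_{n+1})$ is the normalised volume of the simplex with vertices $0$ and $u_j/m_j$. As $p$ runs over the fixed points with $i(p)=i$, these simplices tile the pyramid with apex $0$ over the facet $\langle\,\cdot\,,v_i\rangle=-1$ of the momentum polytope of $-K_{\cX}$. The pyramid has height one, so its normalised volume is $(-K_{\cX})^n\cdot E_i$. Therefore
\begin{equation}\label{FanoSum}
S^0_k+S^{\infty}_k=\sum_i\ell^n_i\,\mu_i\,(-K_{\cX})^n\cdot E_i.
\end{equation}
When $\cL=-rK_{\cX}$ we take $\ell_i=r$ for all $i$. The right hand side becomes $\cL^n\cdot\sum_i\mu_iE_i=\DF(\cX,\cL)$, and \eqref{MainIdentity} gives $\cB(\cW_k)=0$.
\end{proof}

\begin{exm}
We check the two descriptions of the base locus term against each other. Let $\cX$ be the degeneration to the normal cone of a point in $\PP^1$, with rays
\[
v_1=(1,0),\quad v_2=(1,1),\quad v_3=(0,1),\quad v_4=(-1,0),\quad v_5=(0,-1).
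\]
Take $\cL=E_4+E_5-rE_2$ with $0<r<1$, so that $\DF(\cX,\cL)=r-r^2$. Here $c=2$ and $K_{\cX/\PP^1}=-E_1-E_4$, so we may choose
\[
\ell=(0,-r,0,1,1),\qquad\mu=(-1,-r,0,0,1).
\]
The anticanonical degrees of the $E_i$ are $1,1,1,2,2$. By \eqref{FanoSum} the two mirror invariants add up to $r^2+2$, and so $\cB(\cW_k)=r-2r^2-2$.

Since $n=1$, the forms $\omega_{\pm}$ are logarithmic already for $\eps=0$. The curve $\{\cW_k=0\}$ meets $\cD_{\T}$ transversely, in one point for each edge $[v_i,v_{i+1}]$ of the Newton polygon. At this point the connection has residues $1$ and $-1$. Up to a common sign, $\omega_-$ and $\omega_+$ have residues $\ell_{i+1}-\ell_i$ and $\mu_{i+1}-\mu_i$. The five base points thus contribute
\[
-\sum_{i\in\Z/5}(\ell_{i+1}-\ell_i)(\mu_{i+1}-\mu_i)=r-2r^2-2
\]
to \eqref{LogBaseTerm}, which agrees with $\cB(\cW_k)$.
\end{exm}

\end{document}
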